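# Products of monodromy groups, the Arf invariant and the reduction system of plane curve singularities

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Consider a germ $f:(\mathbb C^2,0)\to(\mathbb C,0)$ with an isolated critical point. We write $F_f$ for its Milnor fiber, $\mu(f)$ for its Milnor number and $m(f)$ for the genus of $F_f$. If $f$ is irreducible, then $\mu(f)=2m(f)$. The *geometric monodromy group* $\Gamma_f$ is the group of mapping classes of $F_f$, relative to the boundary, that arise from loops of smooth fibers in the unfolding of $f$. It is generated by the Dehn twists $\Delta_c$ along a distinguished system of quadratic vanishing cycles.

Exactly one quadratic refinement $q_f$ of the intersection form on $H_1(F_f,\mathbb Z/2)$ takes the value $1$ on these cycles, and it is invariant under $\Gamma_f$. If $q_f$ vanishes on all boundary components, it has an *Arf invariant* $\mathrm{Arf}(f)\in\mathbb Z/2$. This is always the case for irreducible $f$.

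An irreducible $f$ with essential Puiseux pairs $(a_i,b_i)_{1\le i\le n}$ has *companions* $f_1,\dots,f_{n-1}$, where $f_j$ keeps the first $j$ pairs. A'Campo proved that $\Gamma_f$ contains a product of $a_n$ copies of $\Gamma_{f_{n-1}}$, see [AC2, Th. 2] and the survey [AC-P, §8.4]. Portilla Cuadrado and Salter [P-S] later identified $\Gamma_f$ with the stabilizer of a framing of $F_f$, for every $f$ that satisfies

$$m(f)\ge 5,\quad\text{and } f \text{ is not of type } A \text{ or } D. \tag{$*$}$$

Condition $(*)$ holds for all irreducible singularities with $n\ge2$. Ferretti [F] showed that, apart from type $A$ and finitely many other cases, the genus and the Arf invariant of an irreducible singularity determine its group.

These results allow one to construct more copies than A'Campo did. They give no upper bound, since an embedding of abstract groups need not take twists to twists. In this paper we find the exact number. Let $f$ and $g$ be irreducible, with $f$ satisfying $(*)$. We prove that the largest $k$ for which $\Gamma_f$ has a subgroup isomorphic to $\Gamma_g^{\,k}$ is

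$$\lfloor \mu(f)/\mu(g)\rfloor ,$$

with one exception: if $\mu(f)/\mu(g)$ is an integer $l$ and $\mathrm{Arf}(f)\ne l\,\mathrm{Arf}(g)$, the answer is $l-1$. For $g=f_{n-1}$ this number is always at least $a_n^2$. For the two Puiseux expansions worked out in [AC2] it is $7$ and $22$, where A'Campo's theorem gives $2$ and $3$.

More generally, Theorem 2 in Section 5 decides when a product of monodromy groups of irreducible singularities embeds in $\Gamma_f$, for any $f$ satisfying $(*)$ and with any number of branches. The existence half, in Section 2, follows quickly from [P-S] and from Randal-Williams' classification of framings [RW]. Our main contribution is the converse, in Sections 3 and 4. It uses the reduction theory of [B-L-M, I] and Castel's theorem [C] on homomorphisms from a single braid group to a mapping class group. For virtual embeddings of a single braid group, see [K-K].

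A'Campo also left open whether the stabilizer in $\Gamma_f$ of the reduction curves of the monodromy is generated by the twists along vanishing cycles that avoid those curves. In Section 5 we show that, for $n\ge2$, this is so only when $n=2$ and $(a_1,b_1)=(2,3)$, and that it does hold in that case.

## §2. Framings and packings of Milnor fibers

Let $P$ be a compact connected oriented surface with nonempty boundary, and let $\mathrm{Mod}(P)$ be its mapping class group relative to $\partial P$. A *framing* is a nowhere zero vector field $\xi$ on $P$. It assigns a winding number $w(c)$ to each oriented simple closed curve. A curve that bounds a subsurface of genus $m$ has $w(c)=\pm(2m-1)$. The rule $q([c])=w(c)+1$ defines a quadratic form on $H_1(P,\mathbb Z/2)$, see [J].

For $\gamma\in\mathrm{Mod}(P)$, the framings $\gamma_*\xi$ and $\xi$ differ by a class $d_P(\gamma)\in H^1(P,\partial P)=H_1(P)$. With a suitable sign convention,

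$$d_P(\gamma\gamma')=d_P(\gamma)+\gamma_*d_P(\gamma'),\qquad d_P(\Delta_c)=w(c)[c], \tag{1}$$

see [C-S, §2]. The stabilizer of the framing is $\mathrm{Mod}(P,\xi)=d_P^{-1}(0)$. A nonseparating curve with $w(c)=0$ is called *admissible*. The twists along admissible curves generate a normal subgroup $\mathcal T(P)$ of $\mathrm{Mod}(P,\xi)$.

A Milnor fiber is framed by the Hamiltonian vector field of the singularity. Vanishing cycles have winding number $0$, so the quadratic form of this framing is $q_f$. We use three known results.

**(F1)** [P-S, Th. A and B]. If $f$ satisfies $(*)$, then $\Gamma_f=\mathrm{Mod}(F_f,\xi)$, and every admissible curve is a vanishing cycle.

**(F2)** [C-S, Prop. 5.11]. If $P$ has genus at least $5$, then $\mathcal T(P)=\mathrm{Mod}(P,\xi)$.

**(F3)** [RW, Th. 2.9]. Let $P$ have genus at least $2$. Suppose that two framings agree along $\partial P$, have odd winding number on each boundary component, and have the same Arf invariant. Then an element of $\mathrm{Mod}(P)$ takes one to the other, up to homotopy relative to $\partial P$.

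Let $g_1,\dots,g_k$ be irreducible singularities. A *packing* of $g_1,\dots,g_k$ in $f$ is a system of disjoint orientation preserving embeddings $F_{g_i}\to F_f$ that take vanishing cycles to vanishing cycles. The boundary curves of the images are not null homotopic, and no two of them are isotopic. So $\prod\mathrm{Mod}(F_{g_i})\to\mathrm{Mod}(F_f)$ is injective [F-M, Th. 3.18], and a packing gives an embedding $\prod\Gamma_{g_i}\subset\Gamma_f$.

We say that $g_1,\dots,g_k$ *fit into* $f$ if

- $\sum m(g_i)\le m(f)$, and
- whenever equality holds and $\mathrm{Arf}(f)$ is defined, $\sum\mathrm{Arf}(g_i)=\mathrm{Arf}(f)$.

**Lemma 1.** *If $f$ satisfies $(*)$ and $g_1,\dots,g_k$ fit into $f$, then they have a packing in $f$.*

**Proof.** Choose $F'\subset F_f$ of genus $m(f)$ with connected boundary. View it as a disk with bands whose cores form a symplectic basis. If $\mathrm{Arf}(f)$ is defined, it is the Arf invariant of $F'$. Otherwise $q_f$ is $1$ on some boundary component of $F_f$. Sliding a band across this component changes the value of $q_f$ on its core. In that case we can therefore prescribe the Arf invariant of $F'$.

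Let $F''$ be the boundary connected sum of the $F_{g_i}$ and of $m(f)-\sum m(g_i)$ one-holed tori. The framings of the $F_{g_i}$ extend over $F''$. If there is at least one added torus, we can prescribe the Arf invariant of the extension.

By hypothesis we may thus assume that $F'$ and $F''$ have the same Arf invariant. By (F3), an orientation preserving diffeomorphism $F''\to F'$ respects winding numbers. It takes the vanishing cycles of the $g_i$ to admissible curves, and these are vanishing cycles of $f$ by (F1). ∎

## §3. The building blocks and their actions on surfaces

An irreducible singularity of multiplicity $2$ has type $A_{2m}$. In multiplicity $3$ the topological type is $y^3=x^b$, of genus $b-1$. In higher multiplicity the genus is at least $6$. So the irreducible singularities that do not satisfy $(*)$ are $A_{2m}$, $E_6$ and $E_8$. We call them *blocks*.

The Milnor fiber of a block is the plumbing of annuli along its Dynkin tree, and the cores form a distinguished system. The group of $A_{2m}$ is the braid group $B_{2m+1}$, see [P-V].

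A *punctured surface* $Y$ is the complement of a nonempty finite set in a closed connected oriented surface $\hat Y$, with $\chi(Y)<0$. The group $\mathrm{Mod}(Y)$ may permute the punctures, and $\mathrm{PMod}(Y)$ is the subgroup that fixes each of them. We denote the genus by $h(Y)$ and put
$$\kappa(Y)=3h(Y)-3+\#\{\text{punctures}\}\ge0.$$
Abelian subgroups of $\mathrm{Mod}(Y)$ have rank at most $\kappa(Y)$ [B-L-M].

A *multicurve* is a set of disjoint, pairwise non-isotopic, essential and non-peripheral simple closed curves, taken up to isotopy. A subgroup of $\mathrm{Mod}(Y)$ is *irreducible* if it preserves no nonempty multicurve. We need the following consequence of Ivanov's theory [I].

**(N)** Let $L\subset\mathrm{Mod}(Y)$ be irreducible and not virtually cyclic. Then every infinite normal subgroup of $L$ contains two independent pseudo-Anosov classes. Suitable powers of two such classes generate a free group of rank $2$, and any nonzero powers of them have finite common centralizer in $\mathrm{Mod}(Y)$.

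Indeed, an infinite normal subgroup of $L$ is irreducible and so contains a pseudo-Anosov class [I, Ch. 7]. The stabilizer of its pair of foliations is virtually cyclic, so some conjugate under $L$ is independent of it.

For the rest of this section, $g$ is a block of genus $m$, $\Gamma=\Gamma_g$, and $Z$ is the center of $\Gamma$. A bar denotes the image in the mapping class group of the interior of $F_g$. The kernel of this map is central and cyclic. A homomorphism defined on a subgroup of $\Gamma$ is *almost faithful* if its kernel lies in $Z$.

**Lemma 2.** *Let $H$ have finite index in $\Gamma$.*

*(a) A normal subgroup of $H$ that is not contained in $Z$ contains a free group of rank $2$. The intersection of two such subgroups is not contained in $Z$.*

*(b) If $H\to\mathrm{Mod}(Y)$ is almost faithful, then its image contains a free group of rank $2$, and $\kappa(Y)\ge 2m-1$.*

**Proof.** The group $H$ contains powers of the twists along the cores, and the cores fill $F_g$. So $\bar H$ is irreducible and contains a free group of rank $2$. By (N), $\bar Z$ is finite, and $Z$ is virtually cyclic.

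Let $U$ be normal in $H$. If $\bar U$ is finite, it commutes with a nonzero power of the twist along each core. Then $U$ fixes each core, and $U\subset Z$. So if $U\not\subset Z$, we can apply (N) to $\bar U$. This gives the free subgroup.

Suppose moreover that $V$ is normal in $H$ and $U\cap V\subset Z$. Then $[U,V]\subset Z$, so $\bar V$ commutes with the $|\bar Z|$-th power of every element of $\bar U$. By (N), $\bar V$ is finite, and hence $V\subset Z$. This proves (a).

The first assertion of (b) holds because a free group of rank $2$ meets $Z$ trivially. For the second, note that the Dynkin tree contains a chain $c_1,\dots,c_{2m-1}$. By the chain relation, $\Gamma$ contains the boundary multitwist of a neighborhood of $c_1\cup\dots\cup c_j$ for each $j\le 2m-1$. It also contains the twist along $\partial F_g$, which is a power of the monodromy. These $2m$ multitwists have disjoint supports and no curve in common, so they generate $\mathbb Z^{2m}$. The image of $H\cap\mathbb Z^{2m}$ has rank at least $2m-1$. ∎

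We treat four small blocks by means of periodic elements. For $g=A_2,A_4,E_6,E_8$, that is, for $m=1,2,3,4$, put $\nu=3,5,9,15$. In each case the cyclotomic polynomial $\Phi_\nu$ has degree $2m$.

**Lemma 3.** *Let $\tau$ be an orientation preserving diffeomorphism of order $\nu$ of a closed surface of genus $h\le m$. Then one of the following holds.*

*(i) $h=0$.*

*(ii) $h=1$ and $\langle\tau\rangle$ acts freely.*

*(iii) $h=m$ and the characteristic polynomial of $\tau$ on $H_1$ is $\Phi_\nu$.*

*In case (iii), every $\tau$-invariant quadratic form has Arf invariant $1$ if $\nu=3,5,9$, and $0$ if $\nu=15$.*

**Proof.** Let $\nu$ be a power of a prime $p$. If $\tau^{\nu/p}$ acts trivially on $H_1$, it has $2-2h$ fixed points by the Lefschetz formula, and we get (i) or (ii). Otherwise $\Phi_\nu$ divides the characteristic polynomial, and we get (iii).

Let $\nu=15$. Suppose the quotient has genus $h_0$ and $n_j$ branch points of order $j$. Then
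$$6\ge 2h-2=30(h_0-1)+10n_3+12n_5+14n_{15}.$$
If $h_0\ge1$, we get (ii). If $h_0=0$, the intermediate covers of degrees $3$ and $5$ are connected, so $n_3+n_{15}\ge2$ and $n_5+n_{15}\ge2$. The only solutions $(n_3,n_5,n_{15})$ are $(0,0,2)$, with $h=0$, and $(1,1,1)$, with $h=4$. In the last case both intermediate covers are spheres. So neither $\tau^3$ nor $\tau^5$ has the eigenvalue $1$, and we get (iii).

Modulo $2$ the polynomial $t^\nu-1$ is separable. In case (iii), $\langle\tau\rangle$ therefore acts freely on the nonzero homology classes mod $2$. For an invariant form $q$ it follows that $\nu$ divides
$$\#\,q^{-1}(1)=2^{m-1}\bigl(2^m-(-1)^{\mathrm{Arf}(q)}\bigr).$$
This determines $\mathrm{Arf}(q)$ as stated. ∎

For each of the four blocks, $\Gamma$ contains an element $\alpha$ such that $\bar\alpha$ has order $\nu$. For $A_2$ and $A_4$ take the square of the monodromy, and for $E_8$ take the monodromy. For $E_6$ take the loop of smooth curves $y^3=x^4-\epsilon e^{2\pi it}x$, $0\le t\le1$. It is trivialized by $(x,y)\mapsto(e^{2\pi it/3}x,\ e^{8\pi it/9}y)$, and this map has order $9$ at $t=1$.

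Since $\bar\alpha$ fixes the puncture, it falls under (iii). Hence the Arf invariant in Lemma 3 is $\mathrm{Arf}(g)$. In particular,

$$\mathrm{Arf}(A_2)=\mathrm{Arf}(A_4)=1. \tag{2}$$

An element of $Z$ fixes all cores, so its square acts trivially on homology. It follows that $\alpha^j\in Z$ if and only if $\nu$ divides $j$.

**Lemma 4.** *Let $g$ be any block, and let $\rho:\Gamma\to\mathrm{Mod}(Y)$ be almost faithful with $\rho(Z)$ finite. Put $h=h(Y)$, and let $s$ be the number of punctures that are not fixed by $\rho(\Gamma)$.*

*(a) If $h<m$, then $2h+s\ge2m+1$. In case of equality, $h=0$ and $\Gamma$ induces the full symmetric group on these $2m+1$ punctures.*

*(b) If $h=m$ and $s=0$, then every $\Gamma$-invariant quadratic form on $H_1(\hat Y,\mathbb Z/2)$ has Arf invariant $\mathrm{Arf}(g)$.*

**Proof.** First let $g$ be one of the four small blocks. Then $\rho(\alpha)$ has finite order divisible by $\nu$. By Nielsen realization, a power of it is represented by a diffeomorphism $\tau$ of $\hat Y$ of order $\nu$. Under the hypothesis of (b), $\tau$ fixes a puncture. So Lemma 3 proves (b) for these four blocks.

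Let $g$ be $E_6$ or $E_8$ and $h<m$. Then $\tau$ is a rotation of a sphere with at least three punctures, or it acts freely on a torus with at least one puncture. In both cases $s\ge\nu>2m+1$, which proves (a).

Let $g=A_2$ and $h=0$. The braid $\sigma_1\sigma_2\sigma_1$ is not central but its square is, so its image has finite even order. A periodic class of a punctured sphere permutes the punctures with its full order. The order of the permutation group induced by $\Gamma$ is therefore divisible by $6$. This proves (a).

There remains $\Gamma=B_r$ with $r=2m+1\ge5$, and we may assume $h\le m$. A non-cyclic quotient of $B_r$ has order at least $r!$ [K, Th. 1]. So if the induced permutation group of the punctures is not cyclic, then $s\ge r$, and for $s=r$ it is the full symmetric group. This gives (a), and (b) does not apply.

Assume now that the permutation group is cyclic. The commutator subgroup $B_r'$ is perfect [G-L] and not central. Hence $\rho(B_r')$ is a nontrivial perfect subgroup of $\mathrm{PMod}(Y)$. By the Birman exact sequence, the kernel of $\mathrm{PMod}(Y)\to\mathrm{Mod}(\hat Y)$ is an iterated extension of fundamental groups of orientable surfaces. It therefore has no nontrivial perfect subgroup. So $B_r'$ has nontrivial image in $\mathrm{Mod}(\hat Y)$. The commutator subgroup of $SL_2(\mathbb Z)$ is free, so $h\ge2$. This settles (a) for $m=2$.

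For $m\ge3$ we use Castel's theorem [C, Th. 1]. For $r\ge6$ and $2\le h\le r/2$, it says that a homomorphism $B_r\to\mathrm{Mod}(\hat Y)$ with non-cyclic image has the form
$$\sigma_i\mapsto\Delta_{c_i}^{\varepsilon}\,\theta .$$
Here $\varepsilon=\pm1$, the curves $c_1,\dots,c_{r-1}$ form a chain, and $\theta$ preserves each $c_i$. A chain of $2m$ curves has a unimodular intersection matrix. So $h=m$, which settles (a), and the $c_i$ form a basis of $H_1(\hat Y,\mathbb Z/2)$, on which $\theta$ acts trivially. An invariant form $q$ is thus preserved by each $\Delta_{c_i}$. This forces $q(c_i)=1$, so $q$ is isomorphic to $q_g$. ∎

## §4. Reduction curves for a product of blocks

**Theorem 1.** *Let $g_1,\dots,g_k$ be blocks of genera $m_1,\dots,m_k$, and let $S$ be a punctured surface. Suppose that a homomorphism $\rho:G=\prod\Gamma_{g_i}\to\mathrm{PMod}(S)$ is almost faithful on each factor. Then $\sum m_i\le h(S)$. If equality holds, every $G$-invariant quadratic form on $H_1(\hat S,\mathbb Z/2)$ has Arf invariant $\sum\mathrm{Arf}(g_i)$.*

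**Proof of Th. 1.** Write $G_i=\Gamma_{g_i}$, with center $Z_i$. The case $k=0$ is trivial. We argue by induction on $|\chi(S)|$.

Let $C$ be a $G$-invariant multicurve. We call the components of $S\setminus C$ *pieces*. They are punctured surfaces. Each curve of $C$ gives rise to two punctures, which we call *opposite sides*. Let $H_i\subset G_i$ be the subgroup that fixes all sides. It has finite index in $G_i$ and is normal in $G$.

An element of $H_i$ that acts trivially on every piece is mapped by $\rho$ to a multitwist along $C$. These elements form a solvable normal subgroup of $H_i$, which lies in $Z_i$ by Lemma 2(a). This subgroup is the intersection of the kernels of the actions on the pieces. By Lemma 2(a) again, we can choose *a piece $Y_i$ on which $H_i$ acts almost faithfully*.

*Step 1: an invariant separating curve.* Suppose that $G$ fixes an essential non-peripheral separating curve, and let $C$ consist of this curve. Since $G$ fixes a puncture of $S$, it preserves both pieces, and $H_i=G_i$. We apply the induction hypothesis to each piece $Y$ and the product of those $G_i$ with $Y_i=Y$. Genus and Arf invariant are additive over the two pieces, so the theorem follows for $S$.

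From now on we assume that there is no such curve.

*Step 2: a maximal invariant multicurve.* Choose $C$ maximal. The stabilizer in $G$ of a piece $Y$ has irreducible image in $\mathrm{Mod}(Y)$. Otherwise the translates of an invariant multicurve in $Y$ would enlarge $C$.

The image of $H_i$ in $\mathrm{Mod}(Y_i)$ is normal in the image of the stabilizer, and it contains a free group of rank $2$. By (N) its centralizer is finite. So the image of $H_j$ in $\mathrm{Mod}(Y_i)$ is finite for $j\neq i$. On the other hand, $H_j$ is normal in $G$, so it acts almost faithfully on every translate of $Y_j$. Hence *the pieces $Y_1,\dots,Y_k$ lie in different $G$-orbits*.

If $Y_i$ is $G$-invariant, then Lemma 4 applies to $G_i\to\mathrm{Mod}(Y_i)$. Indeed, the kernel is virtually abelian, so it is central by Lemma 2(a). The image of $Z_i$ lies in the finite centralizer found above.

If $C$ is empty, then $k=1$, and the theorem is Lemma 4 with $s=0$. We assume that $C$ is not empty, and we will prove the strict inequality $\sum m_i<h(S)$.

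*Step 3: weights.* Let $p(Y)\ge1$ be the number of sides of a piece $Y$. The punctures of $S$ are not counted. Put
$$e(Y)=2h(Y)-2+p(Y),\qquad\text{so that}\qquad\sum_Y e(Y)=2h(S)-2 .$$
An invariant piece has $p(Y)\ge2$, since there is no invariant separating curve. A piece that is not invariant contains no puncture of $S$, and so it satisfies
$$3e(Y)=p(Y)+2\kappa(Y). \tag{3}$$
In both cases $e(Y)\ge0$.

For an orbit $O$ of pieces put $e(O)=\sum_{Y\in O}e(Y)$. Put $m(O)=m_i$ if $O$ contains $Y_i$, and $m(O)=0$ if it contains none of the $Y_i$.

Call $Y_i$ *exceptional* if it is invariant, has genus $0$, and has exactly $2m_i+1$ sides, on which $G_i$ induces the full symmetric group. An exceptional piece has $e(Y_i)=2m_i-1$. We claim that every other orbit satisfies
$$e(O)\ge 2m(O). \tag{4}$$

We may assume $Y_i\in O$. If $|O|\ge2$, then (3) and Lemma 2(b) give
$$e(O)\ge\tfrac23(4m_i-1)\ge2m_i .$$
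If $Y_i$ is invariant of genus at least $m_i$, then (4) follows from $p(Y_i)\ge2$. Let $Y_i$ be invariant of smaller genus. The punctures moved by $G_i$ are sides, so Lemma 4(a) gives $e(Y_i)\ge2m_i-1$, with equality only if $Y_i$ is exceptional. This proves (4).

*Step 4: the neighbors of exceptional pieces.* Let $Y_i$ be exceptional. The sides opposite to its own form a single $G$-orbit of size $2m_i+1$. They are spread evenly over the pieces of one orbit $O$, which we call the *neighbor* of $Y_i$. In particular $|O|$ is odd. Moreover $O\ne\{Y_i\}$, because an odd number of sides cannot be glued in pairs.

We claim that an orbit $O$ which is the neighbor of $d\ge1$ exceptional pieces satisfies
$$e(O)\ge2m(O)+d. \tag{5}$$
Let $t\ge3d$ be the number of sides in $O$ that are opposite to sides of exceptional pieces.

Suppose $|O|\ge3$, and let $Y\in O$. By (3) we have $e(O)\ge t/3+2\kappa(Y)$. Lemma 2(b) gives $\kappa(Y)\ge m(O)$, and (5) follows.

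Suppose $O=\{Y\}$. Since $t-2\ge d$, it is enough to show that
$$2h(Y)+p(Y)-t\ge2m(O).$$
This is clear if $m(O)=0$, so let $Y=Y_j$. For each exceptional $Y_i$ with neighbor $O$ we have $i\ne j$. The group $G_j$ permutes the sides of $Y_i$ and commutes with the full symmetric group on them. There are at least three such sides, so $G_j$ fixes all of them, and it fixes their opposites too. Hence $G_j$ moves at most $p(Y)-t$ punctures of $Y$. The inequality is obvious if $h(Y)\ge m_j$, and otherwise it follows from Lemma 4(a). This proves (5).

Each exceptional piece falls short of (4) by one, and by (5) its neighbor makes up for this. Summing over all orbits, we obtain $2h(S)-2\ge2\sum m_i$. ∎

**Remark.** In particular, $\prod B_{2m_i+1}$ with all $m_i\ge1$ embeds in the mapping class group of a compact surface of genus $h$ with nonempty boundary if and only if $\sum m_i\le h$. The number of boundary components plays no role.

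## §5. Products in the geometric monodromy group and the stabilizer of the reduction system

Let $f$ be irreducible with essential Puiseux pairs $(a_i,b_i)_{1\le i\le n}$. Put $f_n=f$, $\mu_j=\mu(f_j)$ and $N_j=a_{j+1}\cdots a_n$. We recall from [AC1, AC2] the recursions
$$\lambda_1=b_1,\qquad\lambda_{j+1}=b_{j+1}-a_{j+1}b_j+a_ja_{j+1}\lambda_j,$$
$$\mu_0=0,\qquad\mu_j=a_j\mu_{j-1}+(a_j-1)(\lambda_j-1),$$
in which $b_{j+1}>a_{j+1}b_j$.

The reduction system $R$ of the monodromy has $N_j$ curves of *level* $j$ for $1\le j<n$. Each of them bounds a copy of $F_{f_j}$. For $2\le j\le n$, a copy of $F_{f_j}$ contains $a_j$ disjoint copies of $F_{f_{j-1}}$. Their complement in it is connected of genus $(a_j-1)(\lambda_j-1)/2$, which is at least $6$ because $\lambda_j\ge13$. The $N_1$ copies of $F_{f_1}$ are the *top components*.

Following [AC2], let $\Gamma_{f,red}\subset\Gamma_f$ be the subgroup that fixes each curve of $R$ up to isotopy. Let $\Gamma^0_{f,red}$ be generated by the twists along the vanishing cycles disjoint from $R$. Finally put
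$$W=\mathrm{Mod}(F_{f_1},\xi)/\mathcal T(F_{f_1}).$$
This group is trivial for $\mu_1\ge10$ by (F2). It is trivial for $\mu_1=2$, since the two twists of the cusp generate $\mathrm{Mod}(F_{f_1})$. We do not compute it for $\mu_1=4,6,8$.

**Theorem 2.** *Let $f$ be a plane curve singularity with any number of branches that satisfies $(*)$, and let $g_1,\dots,g_k$ be irreducible singularities. The following are equivalent.*

*(a) $\Gamma_f$ has a subgroup isomorphic to $\Gamma_{g_1}\times\dots\times\Gamma_{g_k}$.*

*(b) There is a packing of $g_1,\dots,g_k$ in $f$.*

*(c) $\sum m(g_i)\le m(f)$, and if equality holds and $\mathrm{Arf}(f)$ is defined, then $\sum\mathrm{Arf}(g_i)=\mathrm{Arf}(f)$.*

*The implication from (a) to (c) holds without the assumption $(*)$.*

**Theorem 3.** *Let $f$ and $g$ be irreducible, with $f$ satisfying $(*)$, and put $l=\lfloor\mu(f)/\mu(g)\rfloor$. The largest $k$ such that $\Gamma_g^{\,k}$ embeds in $\Gamma_f$ is*
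$$k(f,g)=\begin{cases}l-1&\text{if }\mu(f)=l\,\mu(g)\text{ and }\mathrm{Arf}(f)\ne l\,\mathrm{Arf}(g),\\ l&\text{otherwise.}\end{cases}$$
*If $f$ has $n\ge2$ essential Puiseux pairs, then $k(f,f_j)\ge(a_{j+1}\cdots a_n)^2$ for $1\le j<n$.*

**Theorem 4.** *Let $f$ be irreducible with $n\ge2$ essential Puiseux pairs. Then $\Gamma^0_{f,red}$ is normal in $\Gamma_{f,red}$, and*
$$\Gamma_{f,red}/\Gamma^0_{f,red}\;\cong\;W^{N_1}\times\prod_{j=1}^{n-1}\bigl(\mathbb Z/(\mu_j-1)\bigr)^{N_j}.$$
*In particular, the two groups are equal if and only if $n=2$ and $(a_1,b_1)=(2,3)$.*

**Proof of Th. 2.** We saw in Section 2 that (c) implies (b) and that (b) implies (a). Assume (a).

Suppose that some $g_i$ is not a block, and let $m$ be its genus. Then $g_i$ satisfies $(*)$. By (2) and Lemma 1, the group $\Gamma_{g_i}$ contains
$$\Gamma_{A_2}^{\,m}\quad\text{if }\mathrm{Arf}(g_i)\equiv m \pmod 2,\qquad\qquad\Gamma_{A_2}^{\,m-2}\times\Gamma_{A_4}\quad\text{otherwise.}$$
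Replacing $g_i$ by these blocks changes neither the sum of the genera nor the sum of the Arf invariants. So we may assume that all $g_i$ are blocks.

The group $\Gamma_f$ is not abelian, so the interior $S$ of $F_f$ has $\chi(S)<0$. The map $\Gamma_f\to\mathrm{PMod}(S)$ has central kernel, so it is almost faithful on each factor. If $\mathrm{Arf}(f)$ is defined, then $q_f$ descends to an invariant form on $H_1(\hat S,\mathbb Z/2)$. Now Theorem 1 gives (c). ∎

**Proof of Th. 3.** The formula is Theorem 2 with all $g_i$ equal to $g$.

For the lower bound we show by induction that $\mu_j<a_j\lambda_j$. This is clear for $j=1$. If it holds for $j$, then
$$\lambda_{j+1}-1\ge a_{j+1}a_j\lambda_j>a_{j+1}\mu_j .$$
Inserting this in the recursion for $\mu_{j+1}$ gives
$$a_{j+1}^2\,\mu_j<\mu_{j+1}<a_{j+1}\lambda_{j+1}.$$
The right inequality completes the induction. The left one gives $\mu(f)>N_j^2\mu_j$. As this inequality is strict, $N_j^2$ copies of $f_j$ fit into $f$. ∎

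**Proof of Th. 4.** Cut $F=F_f$ along $R$ into compact surfaces $P$, each with the restricted framing. The gluing map
$$\pi:\prod_P\mathrm{Mod}(P)\to\mathrm{Mod}(F)$$
has as image the subgroup that fixes each curve of $R$. Its kernel is generated by the elements $z_c=\Delta_c^{\rm out}(\Delta_c^{\rm in})^{-1}$ for $c\in R$. Here the two boundary twists are taken in the surfaces on the outer and inner side of $c$, the outer side being the one towards $\partial F$.

Let $K_P\subset H_1(P)$ be spanned by the boundary classes. All curves of $R$ separate, so $H_1(F)=\bigoplus_P H_1(P)/K_P$. The class $d_F(\pi((\gamma_P)))$ is the sum of the images of the classes $d_P(\gamma_P)$. By (F1) it follows that
$$\pi^{-1}(\Gamma_{f,red})=\prod_P M_P,\qquad\text{where } M_P=d_P^{-1}(K_P).$$

A curve in $P$ is nonseparating in $P$ if and only if it is nonseparating in $F$. So (F1) also gives $\Gamma^0_{f,red}=\pi(\prod\mathcal T(P))$. Elements of $M_P$ preserve the winding numbers of closed curves, so $\mathcal T(P)$ is normal in $M_P$. The group to be computed is therefore the quotient of $\prod M_P/\mathcal T(P)$ by the images of the $z_c$.

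Suppose that $P$ is not a top component. Mapping classes fix $K_P$ pointwise, so by (1) the map $d_P:M_P\to K_P$ is a homomorphism. Its kernel is $\mathcal T(P)$ by (F2). It is also surjective. Indeed, changing $\xi$ by a class in $K_P$ alters no winding number of a closed curve. The winding numbers on $\partial P$ are odd, so (F3) provides a mapping class that realizes the change. Hence $M_P/\mathcal T(P)=K_P$.

Suppose that $P$ is a top component. Then $K_P=0$. By the construction in [AC2, §5], a distinguished system of $f_1$ in $P$ consists of vanishing cycles of $f$. A framing is determined up to homotopy by its winding numbers on a homology basis, so the framing of $P$ is that of $F_{f_1}$. Hence $M_P/\mathcal T(P)=W$. The boundary twist of $P$ is a power of the monodromy of $f_1$, so it is trivial in $W$.

Orient each $c\in R$ as the boundary of the subsurface that it cuts off. Let $u_c\in K_P$ be its class in the surface $P$ on its outer side. The $u_c$ form a basis of $\bigoplus K_P$. If $c$ has level $j$, its class on the inner side is $\sum u_{c'}$, where $c'$ runs over the curves of level $j-1$ inside $c$. This sum is empty for $j=1$. The classes
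$$v_c=u_c-\sum u_{c'}$$
form another basis, since the change of basis is unitriangular. By (1), the element $z_c$ maps to $w(c)v_c=\pm(\mu_j-1)v_c$, with trivial component in $W^{N_1}$. This proves the formula.

Since $2\le\mu_1<\mu_2<\cdots$, the quotient can be trivial only if $n=2$ and $\mu_1=2$. In that case $W$ is trivial as well. ∎

**Examples.** The form $q_f$ is the Seifert form mod $2$. For irreducible $f$, Levine's formula [L] therefore says that $\mathrm{Arf}(f)=0$ exactly when $D_f(-1)\equiv\pm1 \pmod 8$, where $D_f$ is the Alexander polynomial. For two Puiseux pairs, $D_f(t)=D_{a_1,b_1}(t^{a_2})\,D_{a_2,\lambda_2}(t)$ in terms of torus knot polynomials.

The expansion $y=x^{3/2}+x^{7/4}$ has $\lambda_2=13$, $\mu=16$ and $D_f(-1)=13$. So $\mathrm{Arf}(f)=1$, and $\Gamma_f$ contains $B_3^{\,7}$ but no subgroup isomorphic to $B_3^{\,8}$.

The expansion $y=x^{3/2}+x^{11/6}$ has $\lambda_2=20$, $\mu=44$ and $D_f(-1)=9$. So $\mathrm{Arf}(f)=0$, and the largest power of $B_3$ in $\Gamma_f$ is $B_3^{\,22}$.

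In both examples $\Gamma^0_{f,red}=\Gamma_{f,red}$. For $y=x^{3/2}+x^{7/4}+x^{15/8}$, the quotient in Theorem 4 is $(\mathbb Z/15)^2$.

**Remark.** With $k=1$, Theorem 2 shows that for every irreducible $f$ the abstract group $\Gamma_f$ determines $\mu(f)$ and $\mathrm{Arf}(f)$. This is the converse of the result of [F] quoted in Section 1.

**Remark.** Theorem 3 of [AC2] identifies the subgroup $\Gamma^0_{f,top}$ of $\Gamma^0_{f,red}$ that acts only on the top components with $\Gamma_{f_1}^{N_1}$. In general this must be read as an inclusion. Take $f_1=A_{2m}$ with $m\ge5$. By the proof of Theorem 4, the subgroup contains $\mathrm{Mod}(F_{f_1},\xi)^{N_1}$. By (1) and the Euclidean algorithm, every one-holed torus contains an admissible curve. Twists along $m$ such curves and along $2m-1$ separating curves, all disjoint, generate $\mathbb Z^{3m-1}$ in each factor. But $B_{2m+1}^{N_1}$ has cohomological dimension only $2mN_1$.

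**Problem.** Theorem 2 does not cover reducible factors $g_i$, and for targets outside $(*)$ it gives only a necessary condition. For reducible factors the genus cannot be the right measure, since a node has genus $0$ and group $\mathbb Z$. It would be interesting to know whether, for irreducible $f$ and factors that satisfy $(*)$, the criterion holds with the $\delta$-invariant in place of the genus and a suitable Arf condition.
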